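\documentclass[prl,twocolumn,amsfonts,amssymb,amsmath]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\begin{document}

\title{Gutenberg-Richter Scaling on Interacting Faults}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a system of interacting, damaged faults has Gutenberg-Richter scaling. For the long-range Olami-Feder-Christensen model with any pattern of damage, started from a desynchronized state, we prove that the earthquake sizes are those of a Poisson branching process. The error vanishes as a power of the interaction range. We then prove that the sizes follow a power law if and only if the fraction of stress surviving $n$ transfers decays as $n^{-\theta}$, in which case $b=3(1+\theta)/4$. The $b$-value of Serino, Tiampo and Klein for non-interacting faults is a special case, and it is a lower bound once the faults exchange stress. For mosaics of interacting faults we compute $b$ from the sizes and damage levels of the faults.
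\end{abstract}
\maketitle

The Gutenberg-Richter (GR) law~\cite{GR} is one of the most robust regularities of seismicity. The number of earthquakes in a region with seismic moment above $M$ falls off as
\begin{equation}
N_M\sim M^{-\beta},\qquad b=3\beta/2,
\end{equation}
with $b$ between about $0.75$ and $1.2$. Mean-field models of a single fault give $b=3/4$~\cite{fisher}, so a theory of fault systems must explain the larger values and their variation between regions.

Serino, Tiampo and Klein~\cite{STK} proposed an explanation based on the long-range Olami-Feder-Christensen (OFC) automaton~\cite{RJ,OFC}. For a fault with a fraction $q$ of dead sites they argued, and checked numerically, that events of size $s$ have frequency $n_s\propto(1-q)^{-1}s^{-3/2}e^{-q^2s}$. Summing over non-interacting faults with weight $D_q\sim q^{-x}$ gave $b=3(2-x)/4$. Dominguez {\it et al.}~\cite{dominguez} let regions of different damage exchange stress (see also Ref.~\cite{kazemian}). Their simulations showed that the arrangement of the damage matters and that weakly damaged regions must be large, but gave no general criterion.

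Related theory comes from branching processes. Bar\'o and Corral~\cite{baro} mapped several all-to-all models to Poisson branching, the map being approximate for frictional slip. Branching on a fixed network was analyzed in Ref.~\cite{larremore}, and variable avalanche exponents were linked to rare regions and the network spectrum in Ref.~\cite{moretti}. A $b$-value for hierarchical fault networks has been derived from fracture scaling~\cite{chen}. To our knowledge, no earlier work derives the size distribution from the dynamics of an inhomogeneous OFC model or decides which interacting systems obey the GR law.

In this letter we do both. As in Ref.~\cite{STK}, we identify the moment with the size $s$, the number of failures in an earthquake.

The model has $N$ live sites, with failure and residual stresses satisfying $\sigma^F-\sigma^R=1$. Between earthquakes all stresses rise together, and we call the accumulated rise the load $t$. A site $j$ that fails with overshoot $o=\sigma_j-\sigma^F$ sends $w_{ij}(\sigma_j-\sigma^R)=w_{ij}(1+o)$ to each site $i$. It is reset to $\sigma^F-g$, where the gap $g$ is drawn afresh from the flat distribution on $[1-\eta,1+\eta]$. Any noise $0<\eta\le1/2$ is allowed. Unstable sites may be updated in parallel, or in any order that does not depend on the stresses of the stable sites. Initially the distances to failure $\Delta_j=\sigma^F-\sigma_j$ are independent with density $\Prob(g>\Delta)$. This is the usual flat initial state with its edge rounded by the noise.

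We assume that $W=(w_{ij})$ has row and column sums at most $1$ and entries in $[0,\epsilon]$, where $\epsilon\ge1/N$. Dead sites, open boundaries, site dissipation and transfer between faults are all encoded in $W$. On a lattice with interaction range $r$, $\epsilon\sim r^{-2}$. We also assume that
\begin{equation}
v=\sum_{n\ge0}W^n\mathbf 1
\end{equation}
is finite. Then $v_i\ge1$ and $Wv=v-\mathbf 1$.

Consider the branching process in which an individual at $j$ has independent Poisson numbers of children, with mean $w_{ij}$ at site $i$. Let $Q_j(s)$ be the probability that its total size exceeds $s$ when it starts at $j$, and let $Q=N^{-1}\sum_jQ_j$. Let $\mathcal N_k(s)$ be the number of OFC earthquakes larger than $s$ at loads in $(k,k+1]$.

Our first result is the following. {\it There are $C,c>0$, depending only on $\eta$, with this property. If an integer $K\ge\max(\max_iv_i,\ln^2N)$ satisfies $K^{10}\epsilon^{1/4}\le c$, then with probability at least $1-e^{-K}$,}
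\begin{equation}
\left|\mathcal N_k(s)/N-Q(s)\right|\le CK^{10}\epsilon^{1/4}
\label{eq.cat}
\end{equation}
{\it for all $s\ge0$ and all integers $0\le k<e^K$.}

The difficulty is the overshoot. It makes the outcome depend on the order of failures, and large overshoots could synchronize the sites. We therefore show together that the overshoots stay small and that the sites stay desynchronized. Set
\[
p=\epsilon^{1/4},\quad\rho=K^4\epsilon^{1/2},\quad\omega=20\rho,\quad\xi=141K^4\rho .
\]
We say that the system breaks down when some site $i$ has received stress $\omega v_i$ within one earthquake. Until then every overshoot is at most $K\omega<1/2$, and no site fails twice in one earthquake.

Deliver the transfers continuously, one at a time. Let the clock $U_j$ be the stress that site $j$ has received while below threshold, and let $O_j$ be the stress it has received while unstable. As a function of its own clock, the threshold crossings of a site form a renewal process with gaps $g$. These processes are independent, and our initial condition makes them stationary. Let the age $a_j$ be the clock distance from the last crossing. The initial ages and the history of crossings and updates determine every transfer made so far. Given this information, the current gaps are independent and conditioned only to exceed the ages. Hence site $j$ crosses at rate $h(a_j)\,dU_j$, where $h(a)=1/(1+\eta-a)$ for $a\ge1-\eta$ and $h=0$ otherwise.

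Call a crossing late if it ends a gap longer than $1+\eta-2\eta p$, and regular otherwise. Regular crossings have the rate $\tilde h$ obtained by setting $h$ to zero beyond that age. Its maximum is $1/(2\eta p)$, its integral over one gap is at most $\ln(1/p)\le K$, and its stationary mean is $\int\tilde h(a)\Prob(g>a)\,da=1-p$.

We first collect estimates at deterministic clock values. Start an epoch of length $2K^2$ at each load $0,K^2,2K^2,\dots$ reached before breakdown. Measure $t$, $U_j$, $O_j$ and the crossing count $R_j(U_j)$ from its start. We use the first epoch for $0\le t\le2K^2$ and the others for $K^2\le t\le2K^2$. These working intervals cover all loads.

In an epoch other than the first, condition on the starting values $\Delta_j$. The $R_j$ are then independent delayed renewal processes. By the renewal theorem for bounded gaps with a density~\cite{asmussen}, their laws beyond clock $u$ are within total variation $Ce^{-cu}$ of the stationary law, and
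\[
\E R_j(u)=u+f_j+O(e^{-cu}),\qquad f_j=\tfrac12\E g^2-\Delta_j .
\]
In the first epoch we use the two-sided stationary processes, for which this holds exactly with $f_j=0$. In both cases $|f_j|\le1$. Define
\[
\bar U(y)=yv+\sum_{n\ge1}W^nf ,
\]
so that $|\bar U_j(y)-yv_j|\le v_j$ and
\begin{equation}
W[\bar U(y)+f]=\bar U(y)-y\mathbf 1 .
\label{eq.line}
\end{equation}
Let $y$ range over $I=[K/2,2K^2+2]$, or over $I=[-1,2K^2+2]$ in the first epoch. The corresponding clocks are at most $3K^3$ and span at most $7K^3$ gaps. The renewal errors are below $\epsilon$, because $K\ge\ln^2(1/\epsilon)$.

Let $L_j(y,y')$ count the late crossings with clock in $[\bar U_j(y),\bar U_j(y')]$. Let $h_j^+(t)$ and $h_j^-(t)$ be the supremum and infimum of $\tilde h(a_j)$ over clocks in $[\bar U_j(t-\xi),\bar U_j(t+\xi)]$. Let $(c_j)$ be any of the weight vectors
\[
w_{ij},\qquad w_{ij}v_j/K,\qquad w_{ji}Q_j(m),\qquad Q_j(m)/N,
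\]
where $i$ is a site and $0\le m\le1/\epsilon$ is an integer. Outside an event of probability $e^{-cK^2}$, for all $y\le y'$ in $I$ and all $t$ in the working interval,
\begin{gather}
\Big|\sum_jw_{ij}\big[R_j(\bar U_j(y))-\bar U_j(y)-f_j\big]\Big|\le\rho,\label{eq.a}\\
\sum_jc_jL_j(y,y')\le pK(y'-y)+\rho,\label{eq.b}\\
\Big|\sum_jc_j\,[h_j^\pm(t)-1]\Big|\le\delta\equiv CK^9\epsilon^{1/4}.\label{eq.c}
\end{gather}
To see this, consider the means first. Late crossings have stationary density $p$. The variation of $\tilde h$ over a gap is at most $1/(\eta p)$, so $\E h_j^\pm=1-p+O(K\xi/p)$. For the fluctuations, note that $\sum_jc_j^2\le\epsilon$. Hoeffding's inequality~\cite{hoeffding} then bounds the probability of a deviation $\zeta$ by $2e^{-2\zeta^2/(\epsilon B^2)}$ when each term has range $B$. Take $\zeta=\rho/2$ and $B=7K^3$ for the counts, and $\zeta=\rho B$ with $B=1/(2\eta p)$ for $h^\pm$. Apply this on a grid of spacing $\epsilon$ in $I$, and extend to other values by monotonicity in the endpoints. There are at most $e^{CK}$ cases, so a union bound gives Eqs.~\ref{eq.a}--\ref{eq.c}.

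We also need one estimate at the actual clocks. The difference
\[
M_i=\sum_jw_{ij}\Big[\text{regular crossings of }j-\int\tilde h(a_j)\,dU_j\Big]
\]
is a martingale for the history of crossings, with jumps at most $\epsilon$. While the clocks are at most $3K^3$, its predictable variance is at most $7K^4\epsilon$. Freedman's inequality~\cite{freedman} states that a martingale with jumps at most $J$ reaches $\pm\zeta$, while this variance is at most $B$, with probability at most $2e^{-\zeta^2/(2B+2J\zeta)}$. Thus $|M_i|\le\rho$ for all $i$, outside an event of probability $e^{-cK^2}$. We discard the exceptional events of all the epochs up to load $e^K$.

Next we show that before breakdown, on the working interval,
\begin{equation}
\bar U(t-\xi)\le U\le\bar U(t+\xi).
\label{eq.tube}
\end{equation}
The argument is in the spirit of the no-passing rule~\cite{middleton}. Stress balance gives
\[
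U_i+O_i\le t+\sum_jw_{ij}[R_j(U_j)+O_j],
\]
with equality between earthquakes. While the clocks are at most $3K^3$, we have $O_j\le7K^4\omega\le\xi-\rho$. Let $y_+$ be the least $y$ with $U\le\bar U(y)$, and let $i$ be a site with $U_i=\bar U_i(y_+)$. If $y_+\in I$, the monotonicity of $R_j$ and Eqs.~\ref{eq.line} and \ref{eq.a} give
\[
\bar U_i(y_+)\le t+\bar U_i(y_+)-y_++\xi ,
\]
that is, $y_+\le t+\xi$. Since $y_+$ is continuous and starts at most at $1$, it never reaches $2K^2+1$. The clocks therefore stay below $3K^3$ throughout the epoch.

Now let $y_-\le y_+$ be the largest $y$ with $U\ge\bar U(y)$. In the first epoch $y_-\ge0$. On later working intervals $U_j\ge t-O_j\ge K^2-1$, so $y_-\ge K/2$. Thus both $y_\pm$ lie in $I$. Between earthquakes the same computation, with the inequalities reversed, gives $y_-\ge t-\xi$. During an earthquake $t$ is fixed and $y_-$ cannot decrease. This proves Eq.~\ref{eq.tube}, and with it $h_j^-\le\tilde h(a_j)\le h_j^+$.

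We can now exclude breakdown. During an earthquake, let $n_j$ count the crossings of site $j$ so far and let $J_j$ be the stress it has received. Up to breakdown, $J_j\le\omega v_j$. The sum $\sum_jw_{ij}n_j$ has four parts. The initiating site contributes at most $\epsilon\le\rho$. Late crossings contribute at most $2pK\xi+\rho\le2\rho$, by Eqs.~\ref{eq.b} and \ref{eq.tube}. The increment of $M_i$ is at most $2\rho$. By Eq.~\ref{eq.c}, the integrated regular rate is at most
\[
\sum_jw_{ij}h_j^+J_j\le\omega(v_i-1+K\delta).
\]
Since $5\rho=\omega/4$, $K\delta\le1/4$ and $K^2\omega<1/2$, we obtain
\begin{equation}
J_i\le(1+K\omega)\,\omega\,(v_i-\tfrac12)<\omega v_i .
\end{equation}
Each $J_i$ grows continuously, so breakdown does not occur.

It remains to count earthquakes. Fix an integer $s\le1/\epsilon$. During an earthquake let $l=\sum_jn_j$. Let $z_i$ be the sum, over the sites $j$ that have crossed, of $w_{ij}$ times the undelivered fraction of the transfer from $j$. Let $S_z$ be the total size of the branching process started from independent Poisson numbers of individuals with means $z_i$, and put
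\[
\Phi(l,z)=\Prob(l+S_z>s).
\]
This equals $Q_j(s)$ when an earthquake starts at $j$. When it ends, $\Phi$ equals $1$ if the size exceeds $s$ and $0$ otherwise. A crossing at $i$ has the effect of adding one individual at $i$, so it raises $\Phi$ by
\begin{equation}
G_i=\sum_{m=0}^s\Prob(l+S_z=s-m)\,Q_i(m).
\label{eq.G}
\end{equation}
Differentiating the Poisson weights shows that $\partial\Phi/\partial z_i=G_i$ as well. Define $G_i=Q_i(s)$ between earthquakes. Adding up the changes in $\Phi$ gives the identity
\begin{equation}
\mathcal N_k(s)=\sum_{\text{crossings}}G_i-\sum_{\text{transfers}}\int_0^1d\chi\sum_iw_{ij}G_i ,
\label{eq.count}
\end{equation}
where $\chi$ is the delivered fraction of a transfer from $j$.

By Eq.~\ref{eq.tube}, each site crosses at most $5K$ times per unit load. Late crossings add at most $N(2pK+\rho)$ to the first sum. Regular crossings add $\int\sum_iG_i\tilde h(a_i)\,dU_i$ plus a martingale with jumps at most $1$ and predictable variance at most $CNK^2$. By Freedman's inequality this martingale is at most $K^2\sqrt N$ in modulus, for all $k$ and $s$, outside an event of probability $e^{-cK^2}$.

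By Eq.~\ref{eq.c}, loading contributes $N[Q(s)+O(\delta)]$ to the integral. A transfer from $j$ contributes $(1+o)\int d\chi\sum_iw_{ij}G_i\tilde h(a_i)$, since unstable sites have $\tilde h=0$. The coefficients in Eq.~\ref{eq.G} do not depend on $i$ and sum to at most $1$. Hence Eq.~\ref{eq.c} shows that this contribution cancels the matching term of Eq.~\ref{eq.count} up to $O(\delta+K\omega)$. There are at most $5KN$ transfers, so the total error is $O(NK\delta)$. This is Eq.~\ref{eq.cat} for $s\le1/\epsilon$. Larger $s$ follow from monotonicity and $Q(s)\le K/s$, which holds because the mean size is $N^{-1}\sum_iv_i$. The proof is complete.

For a single fault, Eq.~\ref{eq.cat} fixes the scaling form. Let $\lambda_j$ be the column sums of $W$. Coupling each brood to a Poisson variable of mean $\lambda$ changes $Q$ by at most $N^{-1}\sum_jv_j|\lambda_j-\lambda|$. Take a lattice of side $L$ with random damage $0<q<1$ and dissipation $\alpha$, and put $\lambda=(1-\alpha)(1-q)$. The change then vanishes as $r$ and $L/r$ grow within the conditions above. We obtain the Borel law familiar from all-to-all models~\cite{baro},
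\begin{equation}
n_s=\frac{(\lambda s)^{s-1}e^{-\lambda s}}{s!}\simeq\frac{e^{-(\lambda-1-\ln\lambda)s}}{\sqrt{2\pi}\,\lambda\,s^{3/2}} .
\end{equation}
For $\alpha=0$ this confirms the prefactor $1/(1-q)$ of Ref.~\cite{STK}. The cutoff rate is $-q-\ln(1-q)=q^2/2+O(q^3)$, in place of $q^2$.

For a {\it fault system} there is in general no closed form for $Q$. Its scaling is nevertheless determined by the linear quantity
\begin{equation}
F(n)=N^{-1}\sum_{i,j}(W^n)_{ij},
\end{equation}
the fraction of a uniform stress that remains after being passed on $n$ times. It is non-increasing, with $F(0)=1$. We write $\asymp$ for equality up to constant factors.

Our second result is that, {\it for any $\theta\ge0$,}
\begin{equation}
Q(s)\asymp s^{-(1+\theta)/2}\iff F(n)\asymp n^{-\theta}.
\label{eq.iff}
\end{equation}
{\it More precisely, the right side for $1\le n\le n_*$ implies the left side for $1\le s\le cn_*^2$. The left side for $1\le s\le n_*^2$ implies the right side for $1\le n\le cn_*$. The constants obtained depend only on $\theta$ and on the constants assumed.}

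We derive this from two bounds that hold for every $W$. With $n$ and $m$ powers of two,
\begin{gather}
Q(2n^2)\le\frac5n\sum_{m\le n}F(m)\,e^{-n/(16m)},\label{eq.up}\\
Q\Big(\frac{n^2F(2n)}{8F(n/2)}\Big)\ge\frac{F(2n)}{128\,n},\label{eq.low}
\end{gather}
where the second requires $n\ge2$ and $F(2n)>0$.

Let $Z_k$ be the size of generation $k$, so that $\E Z_k=F(k)$. Every family is dominated by a Poisson tree of mean one. The survival probabilities of that tree obey $u_{k+1}=1-e^{-u_k}\le2u_k/(2+u_k)$, so $u_k\le2/k$. Therefore
\begin{equation}
\Prob(Z_{2k}>0)\le2F(k)/k .
\label{eq.surv}
\end{equation}
Let $X_n=Z_n+\dots+Z_{2n-1}$, whose mean lies between $nF(2n)$ and $nF(n)$. We claim that, with $\mu=1/(16n^2)$,
\begin{equation}
\E\,[X_ne^{\mu X_n}]\le2\,\E X_n .
\label{eq.spine}
\end{equation}
The factor $X_n$ singles out one individual and its ancestral line, as in the size-biased trees of Ref.~\cite{LPP}. The line has at most $2n$ members. Because the broods are Poisson, each member has an ordinary independent family in addition to the line. Given the line, $X_n$ is thus dominated by a sum of $2n$ independent copies of $Y_{2n}$, where $Y_k$ counts the first $k$ generations of the mean-one tree. The function $\Lambda_k=\ln\E e^{\mu Y_k}$ obeys $\Lambda_0=0$ and
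\[
\Lambda_{k+1}=\mu+e^{\Lambda_k}-1\le\mu+\Lambda_k+\Lambda_k^2
\]
while $\Lambda_k\le1$. Since $(4n\mu)^2=\mu$, induction gives $\Lambda_k\le2k\mu$ for $k\le2n$. Then $e^{2n\Lambda_{2n}}\le e^{1/2}<2$, which proves Eq.~\ref{eq.spine}.

If $Z_{2n}=0$ and $X_m\le mn$ for all $m\le n$, the total size is at most $2n^2$. Equation~\ref{eq.spine} gives $\Prob(X_m>mn)\le(2/n)F(m)e^{-n/(16m)}$. Adding these terms to Eq.~\ref{eq.surv} proves Eq.~\ref{eq.up}.

For Eq.~\ref{eq.low}, let $s_0$ be the argument of $Q$. Equation~\ref{eq.surv} gives $s_0\Prob(X_n>0)\le\frac12\E X_n$, so the event $X_n>s_0$ carries at least half of $\E X_n$. Equation~\ref{eq.spine} gives $\E X_n^2\le32n^2\E X_n$. By the Cauchy-Schwarz inequality,
\[
\Prob(X_n>s_0)\ge\frac{(\E X_n)^2}{4\,\E X_n^2}\ge\frac{F(2n)}{128\,n}.
\]

Substituting $F(n)\asymp n^{-\theta}$ in the two bounds and using the monotonicity of $Q$ gives the left side of Eq.~\ref{eq.iff}. Conversely, assume the left side. Whenever $k^\theta F(k)$ attains its running maximum over powers of two at $k=2n\ge4$, we have $F(n/2)\le4^\theta F(2n)$. Equation~\ref{eq.low} then gives $F(2n)\le128nQ(cn^2)\le Cn^{-\theta}$. The running maximum is thus bounded, so $F(n)\le Cn^{-\theta}$ throughout the range. With this bound, the terms of Eq.~\ref{eq.up} with $m<n/B$ supply less than half of $Q(2n^2)$ if $B$ is a large fixed power of two. The remaining terms are at most $CF(n/B)/n$. Hence $F(n/B)\ge cn^{-\theta}$, and Eq.~\ref{eq.iff} is proved.

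We now combine the two results on a lattice of range $r$. Take $K\simeq r^{1/(23+2\theta)}$ and $N\le e^{\sqrt K}$. A background dissipation $\alpha=1/K$ guarantees $v_i\le K$, and it changes $F(n)$ by a bounded factor for $n\le K$. The error in Eq.~\ref{eq.cat} is $O(K^{10}r^{-1/2})$, which is much smaller than $K^{-1-\theta}$. For large $r$, {\it the OFC catalog therefore has GR scaling up to sizes of order $K^2$ exactly when $F$ is a power law up to $n$ of order $K$, and then}
\begin{equation}
b=\tfrac34(1+\theta).
\label{eq.bval}
\end{equation}
Values below $3/4$ are excluded by Eq.~\ref{eq.up}, because $F\le1$.

For non-interacting faults, $F(n)=\int dq\,D_q(1-q)^n$, where $D_q$ is the distribution of damage over live sites. If $D_q\sim q^{-x}$, then $\theta=1-x$ and we recover $b=3(2-x)/4$. For any symmetric $W$, the same integral gives $F$ at even $n$, provided each eigenvalue $\lambda$ with unit eigenvector $\psi$ is counted as a fault of damage $1-|\lambda|$ and weight $(\sum_i\psi_i)^2/N$. An interacting system thus has the same $b$-value as a non-interacting system whose ``faults'' are the eigenmodes of the stress transfer.

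To see how geometry enters, take a periodic lattice with $w_{ij}=\kappa_{ij}(1-q_j)$, where $\kappa$ spreads stress evenly over a disk of radius $r$. This represents damage by site dissipation, as in Ref.~\cite{dominguez}. Now $F(n)$ is the survival probability of a random walker that starts at a uniformly chosen site and is killed at site $j$ with probability $q_j$. For any function $\phi$ with values in $[1,2]$,
\begin{equation}
F(n)\le\frac8N\sum_jm_j^n,\qquad m_j=(1-q_j)\frac{(\kappa\phi)_j}{\phi_j}.
\label{eq.holder}
\end{equation}
Indeed, consider the Markov chain that steps from $j$ to $i$ with probability $\kappa_{ij}\phi_i/(\kappa\phi)_j$. The weight of a path $j_0,\dots,j_n$ in $F$ is its probability under this chain times $m_{j_0}\cdots m_{j_{n-1}}\phi_{j_0}/\phi_{j_n}$. The chain has the invariant measure $\phi_j(\kappa\phi)_j$, which lies between $1$ and $4$. H\"older's inequality for the $n$ factors in that measure gives Eq.~\ref{eq.holder}. With $\phi=1$ the sum is the non-interacting expression. Thus {\it exchanging stress can raise the $b$-value but cannot lower it}.

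Interactions can also destroy the scaling. Tile a large lattice with square faults of a common side $\ell r$, $\ell\ge1$, and draw their damages independently from any $D_q$ with mean $\bar q>0$. Averaged over the damage, a path that visits at least $m$ faults survives with probability at most $(1-\bar q)^m$. A path that visits fewer stays within $Cm\ell r$ of its start. The walker leaves such a ball within $C'(m\ell)^2$ steps with probability at least $1/2$, so staying for $n$ steps has probability at most $Ce^{-cn/(m\ell)^2}$. Choosing $m\simeq(n/\ell^2)^{1/3}$ gives
\begin{equation}
\E F(n)\le C\exp[-c\,(n/\ell^2)^{1/3}],
\end{equation}
a simple form of the trapping effect of Ref.~\cite{DV}. By Eq.~\ref{eq.up}, the averaged size distribution decays faster than any power for $s\gg\ell^4$, however many faults there are.

The scaling survives if weakly damaged faults are large. Tile the lattice, in any arrangement, with square faults of various sides $\ell r$, $\ell\ge4$. Give each fault a uniform interior damage $q$ and a rim of width $r$ whose damage is at least a fixed $q_0>0$. Stress passes between faults through the rims. Define
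\begin{equation}
\tilde q=q+\ell^{-2},
\end{equation}
and let $A(y)$ be the fraction of the area in faults with $\tilde q\le y$. Then, with constants depending only on $q_0$,
\begin{equation}
c\,A\Big(\frac1{144n}\Big)\le F(n)\le8\int e^{-cny}\,dA(y).
\label{eq.mosaic}
\end{equation}

For the lower bound, start the walker in the central quarter of a fault with $\tilde q\le1/(144n)$. By Doob's maximal inequality it stays within $2r\sqrt n$ of its start, and hence in the interior, with probability at least $3/4$. It then survives with probability $(1-q)^n\ge1/2$.

For the upper bound, give each fault coordinates $(y_1,y_2)\in[0,1]^2$ and use Eq.~\ref{eq.holder} with
\[
\phi=1+q_0\min\{y_1(1-y_1),\,y_2(1-y_2)\}.
\]
In the interior, averaging over the disk lowers each parabola by at least $c/\ell^2$, so $m_j\le(1-q)(1-c/\ell^2)$. On the rim, $m_j\le(1-q_0)(1+q_0/4)\le1-3q_0/4$. In both cases $m_j\le e^{-c\tilde q}$, which proves Eq.~\ref{eq.mosaic}.

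It follows that $A(y)\asymp y^\theta$ implies $F(n)\asymp n^{-\theta}$, and so Eq.~\ref{eq.bval}. In particular, let the damage be distributed over the area as $D_q\sim q^{-x}$ with $x<1$, and let the fault sizes scale as $\ell\asymp q^{-\nu}$ with $\nu>0$. Then $\tilde q\asymp q^{\min(1,2\nu)}$ and
\begin{equation}
b=\frac34\Big[1+(1-x)\max\Big(1,\frac1{2\nu}\Big)\Big].
\end{equation}
The non-interacting value holds exactly when $\nu\ge1/2$. This makes the observation of Ref.~\cite{dominguez} quantitative: faults of damage $q$ need a width of at least order $r/\sqrt q$. Scaling can also occur with no interior damage. If the fraction of the area in faults larger than $\ell r$ is $\asymp\ell^{-\gamma}$, then $b=3/4+3\gamma/8$, so that $\gamma=2/3$ gives $b=1$.

In summary, we have derived the earthquake size distribution of the long-range OFC model with arbitrary damage from its dynamics, and we have found a necessary and sufficient condition for GR scaling on interacting faults. The $b$-value measures how quickly stress is lost as it is passed from site to site, and the observed range corresponds to $0\le\theta\le0.6$.

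Equation~\ref{eq.cat} has three limitations. It is asymptotic in $r$ and gives no useful numerical bound at $r=20$. It covers loads up to $e^K$ from the stated initial condition, but not arbitrary initial states, which may matter at low noise~\cite{matin}. It also treats noise in the reset only, whereas Ref.~\cite{dominguez} includes the noise in the transferred stress. The criterion in Eq.~\ref{eq.iff} is a statement about the branching process and is subject to none of these restrictions.

\end{document}
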